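# Certified Tabulation of Macrostate Probability Distributions for Swing Adsorption Modeling of Ternary and Higher Gas Mixtures

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Macrostate probability distributions (MPDs) supply accurate mixture equilibria to swing adsorption models, but each evaluation has required a pass over the whole distribution. With $d$ components and a capacity of $M$ molecules, this takes on the order of $M^d$ operations, which removes the speed advantage of MPDs for ternary mixtures. Here, we replace reweighting by tables of local moment expansions whose error is bounded at every pressure, composition, and temperature of an operating window. For ternary MPDs of the size in current use, an evaluation accurate to $10^{-7}$ of the capacity takes at most 60 comparisons and 1,216 arithmetic operations, in place of a pass over more than 140,000 matrix entries. For any fixed $d$, window, and tolerance, a second table answers queries in $O(\ln M)$ operations and stores $O(M^{d/2})$ numbers, temperature dependence included. We give the full dependence on the tolerance and prove a lower bound that matches it up to the number of bits per stored number. All results are derived analytically, and no timings are reported.

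## 1. INTRODUCTION

Optimizing a pressure/vacuum swing adsorption (PVSA) cycle requires the mixture equilibrium in every control volume, at every time step, for thousands of candidate cycles. The equilibrium model must therefore be both accurate and inexpensive. Extended Langmuir models are fast but depend on the fit, whereas ideal adsorbed solution theory (IAST) [1] is implicit and can fail when the species occupy different sites.

Flat-histogram Monte Carlo avoids both sources of error by computing an MPD that can be reweighted to other conditions [2–4]. Yoon, Tu, Lin, and Chung [5] coupled MPDs to PVSA models and found binary optimizations to be 5–8 times faster than with IAST. For ternary mixtures, their matrix grew from about 2,500 to more than 140,000 entries and the advantage vanished. They left dimensionality reduction and faster reweighting as open problems.

Several related approaches exist. Spline tables of IAST loadings [6] and in situ adaptive tabulation [7] reduce the cost of repeated evaluations, but do not guarantee the error between tested points. Moment expansions of exponential sums underlie the fast Gauss transform [8]. The same sums occur in softmax attention, where recent coreset bounds grow exponentially with the range of the exponent [9,10]; streaming summaries [11] and batched evaluation at arbitrary temperature [12] have also been studied. Metric entropy bounds for convex functions [13] and Gaussian mixtures [14] suggest a table size of order $M^{(d+1)/2}$ for the $d+1$ state variables. The closest algorithm is the hierarchy of Macbeath regions introduced by Arya, da Fonseca, and Mount for approximate polytope membership [15], from which we take the layered search structure.

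In this work, we remove the ternary reweighting bottleneck with two constructions. The first uses a convexity property that allows 16 direct reweightings to certify an entire four-dimensional cube of conditions. It gives explicit operation counts (Theorem 1). The second adapts the cells to the MPD and needs only $O(M^{d/2})$ numbers at fixed tolerance (Theorem 2), a factor $\sqrt M$ below the order suggested above. A lower bound shows that this exponent cannot be improved (Theorem 3). No smoothness of the MPD or absence of phase transitions is assumed. To our knowledge, the certificate and the storage law for loadings are new.

## 2. METHODS

### 2.1 MPD reweighting and accuracy criterion

An MPD is a list of $S$ macrostates. Macrostate $s$ has occupancies $N_{s,1},\dots,N_{s,d}$ with sum at most $M$, an energy $E_s$, and a probability $\Pi_s>0$ at reference conditions $(p^\circ,T^\circ)$. The reweighting rule of ref 5 (eqs 14–17 there) computes loadings as averages over the terms of

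$$Z=\sum_s \Pi_s\, e^{-(\beta-\beta^\circ)E_s}\prod_{i=1}^d z_i^{N_{s,i}},\qquad z_i=\frac{p_iT^\circ}{p_i^\circ T},\qquad \beta=\frac1{k_BT}. \tag{1}$$

Several energies may share an occupancy vector, so joint occupancy–energy histograms [2] are also covered.

The operating window is $e^{-L}z_i^+\le z_i\le z_i^+$ and $\beta^-\le\beta\le\beta^+$. We take $L\ge1$ large enough that $(\beta^+-\beta^-)(E_{\max}-E_{\min})\le LM$. Set $D=d+1$, $R=LM$, and

$$\theta_i=1+\frac{\ln(z_i/z_i^+)}{L},\quad x_{s,i}=LN_{s,i},\quad \theta_D=\frac{\beta^+-\beta}{\beta^+-\beta^-},\quad x_{s,D}=(\beta^+-\beta^-)(E_s-E_{\min}).$$

The window becomes $\Theta=[0,1]^D$, and $x_s\in[0,R]^D$. Absorbing constants into weights $w_s>0$ gives

$$\psi(\theta)=\ln\sum_s w_se^{\theta\cdot x_s},\qquad \frac{\langle N_i\rangle}{M}=\frac{\partial_i\psi}{R}\quad(i\le d). \tag{2}$$

An **ε-table** returns every component of $\nabla\psi(\theta)$ to within $\varepsilon R$ for every $\theta\in\Theta$. Each loading is then correct to within $\varepsilon M$. We assume $0<\varepsilon\le1/2$ and count operations in exact real arithmetic. Unless indicated otherwise, constants $c$, $C$, and those in $O(\cdot)$ depend only on $d$. The Euclidean and $\ell_1$ norms are $|\cdot|$ and $|\cdot|_1$, and $e_i$ is a coordinate vector.

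Because $\psi$ is convex and $0\le\partial_i\psi\le R$, its second difference satisfies

$$0\le\Delta(\theta,h):=\psi(\theta+h)+\psi(\theta-h)-2\psi(\theta)\le R|h|_1. \tag{3}$$

As a function of $h$, $\Delta$ is convex, even, and zero at the origin.

### 2.2 Local moment expansion

Fix a center $\theta_0$, let $m=\nabla\psi(\theta_0)$ and $Y=x-m$, and take averages at $\theta_0$. For an **odd** degree $n$, define

$$F(h)=\langle e^{h\cdot Y}\rangle,\qquad P(h)=\sum_{k=0}^n\frac{\langle(h\cdot Y)^k\rangle}{k!},\qquad \rho=F-P. \tag{4}$$

Then $\nabla\psi(\theta_0+h)=m+\nabla F/F$ exactly. The table returns $m+\nabla P/P$.

**Lemma 1.**

(a) The functions $\rho$ and $\ln F$ are convex and nonnegative.

(b) Let $K$ be a convex body symmetric about the origin, with norm $\|\cdot\|_K$. Suppose that $\rho\le\delta<1$ and $\ln F\le\tau$ on $K$. Then, for $\|h\|_K\le r<1$,

$$\left|\frac{\partial_iF}{F}\right|\le\frac{\tau\|e_i\|_K}{1-r},\qquad \left|\frac{\partial_iF}{F}-\frac{\partial_iP}{P}\right|\le\frac{\delta(1+\tau)\|e_i\|_K}{(1-r)(1-\delta)}. \tag{5}$$

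If $K$ is a polytope, the hypotheses need only be checked at its vertices.

(c) If $\Delta(\theta_0,h/\lambda)\le t$ with $0<\lambda\le1$, then $\rho(h)\le\lambda^{n+1}(e^t-1)$ and $\ln F(h)\le\lambda t$.

*Proof.* (a) For odd $n$, the remainder $e^y-\sum_{k\le n}y^k/k!$ is nonnegative by Taylor's theorem. Its second derivative is the remainder of degree $n-2$, or $e^y$ if $n=1$, so it is also convex. Averaging at $y=h\cdot Y$ gives the claim for $\rho$. The function $\ln F$ is $\psi$ minus a tangent plane.

(b) The points $h\pm(1-r)e_i/\|e_i\|_K$ lie in $K$. A convex function with values in $[0,b]$ on $K$ therefore has $i$th derivative at most $b\|e_i\|_K/(1-r)$ in absolute value at $h$. Apply this to $\ln F$ and $\rho$, and use $P\ge1-\delta$ in the identity

$$\frac{\partial_iF}{F}-\frac{\partial_iP}{P}=\frac{\partial_i\rho-\rho\,\partial_i\ln F}{P}.$$

The vertex statement follows from (a).

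(c) Put $v=h/\lambda$. We have $F(\pm v)\ge1$ and $F(v)F(-v)=e^{\Delta(\theta_0,v)}\le e^t$. Hence $F(v)+F(-v)-2\le e^t-1$, and

$$\rho(h)\le\rho(h)+\rho(-h)=2\sum_{k>n,\ k\text{ even}}\frac{\lambda^k\langle(v\cdot Y)^k\rangle}{k!}\le\lambda^{n+1}\,[F(v)+F(-v)-2].$$

Convexity gives $\ln F(h)\le\lambda\ln F(v)\le\lambda t$. ∎

### 2.3 Cube table

Take $n=7$ and start from the cube $\Theta$. For a cube with center $\theta_0$ and half-width $a$, compute $P$. Then reweight directly at the $2^D$ vertices of the concentric cube of half-width $8a/7$. Let $\delta$ and $\tau$ be the largest values of $\rho$ and $\ln F$ found there. The cube is accepted if

$$\delta<1\qquad\text{and}\qquad\frac{7\delta(1+\tau)}{a(1-\delta)}\le\varepsilon R. \tag{6}$$

Otherwise it is split into $2^D$ equal cubes. By Lemma 1b with $r=7/8$, eq 6 guarantees the tolerance throughout an accepted cube.

Each test costs $O(S)$ operations and can be postponed until a query first enters the cube. Only visited conditions then need to be tabulated, and the table can be shared by all cycles of an optimization.

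### 2.4 Adaptive table

#### 2.4.1 Local norms

Define

$$\Lambda=\max\left\{1,\ 1+\ln\frac1{\varepsilon\sqrt R}\right\},\qquad \mathcal T=\begin{cases}R^{d/2}/\varepsilon,&\varepsilon\ge R^{-1/2},\\[2pt] (R\Lambda)^{(d+1)/2},&\varepsilon<R^{-1/2},\end{cases} \tag{7}$$

and assume $\Lambda\le R$. The table has one level for each $k\ge0$ with $t_k:=2^k\Lambda\le R$. Put $A_k=R/t_k\ge1$, and let $\|\cdot\|_{\theta,k}$ be the norm with unit ball

$$B_k(\theta)=\{h:\ \Delta(\theta,h)/t_k+|h|^2\le1\}. \tag{8}$$

This is a projected Macbeath region of an epigraph. Such regions, and comparisons like Lemma 2b, are known [15,16]. Proofs of the next two lemmas are in the Supporting Information.

**Lemma 2.**

(a) $|h|\le\|h\|_{\theta,k}\le2A_k|h|_1$, and $\|h\|_{\theta,k+1}\le\|h\|_{\theta,k}\le2\|h\|_{\theta,k+1}$.

(b) If $\|\theta'-\theta\|_{\theta,k}\le1/4$, the level-$k$ norms at $\theta$ and $\theta'$ agree within a factor of 3.

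(c) A matrix $V$ with $\|h\|_{\theta,k}\le|V^{-1}h|_1\le2D\|h\|_{\theta,k}$ for all $h$ can be computed in $O(S\ln2R)$ operations.

**Lemma 3.** Let $\theta_1,\dots,\theta_J\in\Theta$ satisfy $\|\theta_j-\theta_l\|_{\theta_l,k}>1/(16D)$ for $l<j$. Then $J\le CA_k^{D/2}$. If also $\max_i\|e_i\|_{\theta_j,k}\ge\sigma>0$ for every $j$, then

$$J\le CA_k^{(D+1)/2}/\sigma. \tag{9}$$

Equation 9 says that thin cells are scarce. Loadings can change appreciably only across thin cells, and this is the source of the additional factor $\sqrt M$.

#### 2.4.2 Construction

A cell $j$ at level $k$ stores a center $\theta_j\in\Theta$, the gradient $m_j=\nabla\psi(\theta_j)$, and the norm $\|h\|_j=|V_j^{-1}h|_1$ of Lemma 2c. Its region is $\{\theta\in\Theta:\|\theta-\theta_j\|_j\le1/4\}$. Put $\sigma_j=\max_i\|e_i\|_j$. Cells are processed from the highest level downward:

1. If $2t_k\sigma_j\le\varepsilon R$, the cell is **flat** and returns $m_j$.
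2. A nonflat cell at level 0 stores $P$ and returns $m_j+\nabla P/P$. Its degree $n_j$ is the least odd integer for which $\delta=2^{-n_j-1}e^\Lambda$ satisfies $\delta\le1/2$ and $8(1+\Lambda)\sigma_j\delta\le\varepsilon R$.
3. A nonflat cell at a higher level is **refined**. Choose a net in its region with mesh $1/(288D)$ in $\|\cdot\|_j$. For each net point $\xi$, look for an existing cell $l$ one level lower with $\|\xi-\theta_l\|_l\le1/8$. If there is none, create one centered at $\xi$. Record the cell found or created as a child of $j$.

The net is obtained by laying a fixed grid in the coordinates $V_j^{-1}(\theta-\theta_j)$ and selecting a point of the region from each grid box that meets it. It has $O(1)$ points.

The highest level is created by rule 3 from a net of $\Theta$ with $\ell_1$ mesh $1/(64D)$. A query descends through cells whose regions contain it until it reaches a flat or polynomial cell.

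### 2.5 Trace components

A column model also needs loadings as $z_i\to0$. Write eq 1 as $Z=\sum_NW(N,\beta)z^N$, and assume that removing a molecule from a listed occupancy vector gives another listed vector. The insertion factor

$$\kappa_i=\max_{N,\beta}\frac{(N_i+1)W(N+e_i,\beta)}{W(N,\beta)}$$

is then finite, the maximum being over listed $N$ and $\beta\in[\beta^-,\beta^+]$. For $0\le z_i\le z_i^+$, query the table at $\bar z_i=\max\{z_i,e^{-L}z_i^+\}$ and multiply loading $i$ by $z_i/\bar z_i$. The total error is at most

$$(\varepsilon+\eta)M,\qquad \eta=e^{-L}\sum_i\kappa_iz_i^+. \tag{10}$$

To see this, note that $\partial Z/\partial z_i\le\kappa_iZ$ coefficient by coefficient. Differentiation in $z_l$ preserves this inequality. The $z_i$-derivatives of $\ln Z$ and $\ln(\partial Z/\partial z_l)$ thus both lie in $[0,\kappa_i]$. Consequently, $\langle N_l\rangle/z_l=(\partial Z/\partial z_l)/Z$ changes by a factor between $e^{-\eta}$ and $e^\eta$ when $z$ is replaced by $\bar z$. The true and rescaled loadings both lie in $[0,M]$, so they differ by at most $(1-e^{-\eta})M\le\eta M$.

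## 3. RESULTS AND DISCUSSION

### 3.1 Cost per evaluation for ternary mixtures

**Theorem 1.** For every ternary MPD, the cube table is an ε-table. For fixed $\varepsilon$, the complete table has $O(R^3)$ cubes and depth $O(\ln 2R)$, with constants depending on $\varepsilon$. If $R\le3500$ and $\varepsilon\ge10^{-7}$, its depth is at most 15. An evaluation at a tabulated $\theta$ then takes at most 60 comparisons, 1,204 multiply–adds, and 12 other arithmetic operations.

*Proof.* Accuracy follows from eq 6. On the enlarged cube, $|h\cdot Y|\le y:=32aR/7$. Therefore $\tau\le y$ and $\delta\le y^8e^y/8!$. For $\delta<1$,

$$\frac{7\delta(1+\tau)}{aR(1-\delta)}\le\frac{32\,y^7e^y(1+y)}{8!\,(1-\delta)}. \tag{11}$$

At depth 15, $a=2^{-16}$. For $R\le3500$ this gives $y<1/4$, and the right side is below $8\times10^{-8}$. Every such cube is accepted, and each of the 15 descents takes four comparisons.

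Nested Horner evaluation of $P$ and $\nabla P$ processes 330, 120, 36, and 8 coefficients in its four stages, carrying 2, 3, 4, and 5 quantities, respectively. This takes at most $660+360+144+40=1204$ multiply–adds. Forming $h$ and $m+\nabla P/P$ takes 12 more operations.

For the size bound, let constants depend on $\varepsilon$. By eq 11, every cube that occurs has $a\ge c/R$, which also bounds the depth. Lemma 1c with $t=1$ then gives a constant $\lambda$ such that a cube is accepted whenever $\Delta(\theta_0,h/\lambda)\le1$ at all test vertices. By convexity, a rejected cube has $\Delta(\theta_0,2a\mu e_i)>1$ for some $i$, where $\mu$ is a fixed integer. Also,

$$\Delta(\theta_0,2a\mu e_i)\le2a\mu\,[\partial_i\psi(\theta_0+2a\mu e_i)-\partial_i\psi(\theta_0-2a\mu e_i)].$$

Along a row of cubes in direction $i$, the right sides telescope to at most $4a\mu^2R$. There are $4(2a)^{-3}$ rows, so $O(R/a^2)$ cubes of half-width $a$ are rejected. Summing over dyadic $a\ge c/R$ gives $O(R^3)$. ∎

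The condition $R\le3500$ allows 100 molecules and $L=35$, or fifteen decades in each partial pressure. The ternary matrices of ref 5 correspond to $M\approx50$, and the one for zeolite GIS-1 contains more than 25,000 admissible macrostates.

The 1,216 operations are more than 100 times fewer than the entries of those matrices and more than 20 times fewer than the admissible macrostates. They are also fewer than half the entries of the *binary* matrices. No exponentials are needed, and forming $\theta$ takes three logarithms and a few further operations. The construction cost is bounded independently of the number of queries.

### 3.2 Extension to any number of components

**Theorem 2.** Let $d\ge1$ and $\Lambda\le R$. For every MPD, the adaptive table is an ε-table that stores $O(\mathcal T)$ numbers. It answers each query in

$$O\big(\ln2R+\ln^{d+1}(1/\varepsilon)\big)$$

operations without access to the MPD. It can be built in $O(\mathcal T^2+\mathcal TS\ln2R)$ operations.

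*Proof.* **Coverage.** Let $\theta$ lie in the region of a refined cell $j$ at level $k+1$. Take a net point $\xi$ within the mesh distance of $\theta$, and let $l$ be the corresponding child. Lemma 2 gives

$$\|\cdot\|_l\le2D\|\cdot\|_{\theta_l,k}\le6D\|\cdot\|_{\xi,k}\le12D\|\cdot\|_{\xi,k+1}\le36D\|\cdot\|_j.$$

Thus $\|\theta-\theta_l\|_l\le1/8+36D/(288D)=1/4$. At the highest level $A_k<2$, so $\|\cdot\|_l\le8D|\cdot|_1$ and the same conclusion holds. The descent therefore always succeeds.

**Accuracy.** For a flat cell, use Lemma 1 with $K=B_k(\theta_j)$, $\tau=t_k$, and $r=1/4$. The error is at most $\frac43t_k\sigma_j\le\varepsilon R$.

For a polynomial cell, take $K=\frac12B_0(\theta_j)$ and $r=1/2$. Lemma 1c permits $\delta=2^{-n_j-1}e^\Lambda$ and $\tau=\Lambda$. Equation 5 then bounds the error by $8(1+\Lambda)\sigma_j\delta\le\varepsilon R$.

**Query cost.** There are $O(\ln2R)$ levels and $O(1)$ children per cell. Rule 2 gives

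$$n_j=O\Big(\Lambda+\max\Big\{0,\ln\frac{\sigma_j}{\varepsilon R}\Big\}\Big). \tag{12}$$

Since $\sigma_j\le4DR$ and $\Lambda\le1+\ln(1/\varepsilon)$, we have $n_j=O(\ln(1/\varepsilon))$. Storing or evaluating the polynomial costs $O(n_j^D)$.

**Size for $\varepsilon\ge R^{-1/2}$.** Here $\Lambda=1$. By rule 3 and Lemma 2c, the centers at each level, in order of creation, satisfy the separation hypothesis of Lemma 3. Moreover, $\max_i\|e_i\|_{\theta_j,k}\ge\sigma_j/(2D)$.

A nonflat cell has $\sigma_j>\varepsilon A_k/2$, so eq 9 allows $O(A_k^{d/2}/\varepsilon)$ such cells at level $k$. Every cell is either one of the $O(1)$ highest cells or a child of a nonflat cell. Summing over levels gives $O(R^{d/2}/\varepsilon)$ cells.

Group the polynomial cells by $2^{\mu-1}\varepsilon R<\sigma_j\le2^\mu\varepsilon R$, with $\mu\ge0$. By eqs 9 and 12, group $\mu$ has $O(2^{-\mu}R^{d/2}/\varepsilon)$ cells of degree $O(1+\mu)$. Since $\sum_\mu2^{-\mu}(1+\mu)^D$ converges, there are $O(R^{d/2}/\varepsilon)$ coefficients.

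**Size for $\varepsilon<R^{-1/2}$.** The first bound of Lemma 3 gives $O(A_0^{D/2})$ cells in total. Assign each polynomial cell the least $\mu\ge0$ with $\sigma_j\le2^\mu\sqrt{A_0}$. Group $\mu$ has $O(2^{-\mu}A_0^{D/2})$ cells. Their degree is $O(\Lambda+\mu)$, because $\sigma_j/(\varepsilon R)\le2^\mu e^{\Lambda-1}$. The number of coefficients is therefore $O(A_0^{D/2}\Lambda^D)=O((R\Lambda)^{D/2})$.

**Construction cost.** Each of $O(\mathcal T)$ net points is compared with $O(\mathcal T)$ cells. Each cell costs $O(S\ln2R)$ operations, and each coefficient costs $O(S)$. ∎

### 3.3 Optimality of the table size

**Theorem 3.** There are constants $c,\varepsilon_0,R_0>0$, depending only on $d$, with the following property. Suppose that $\varepsilon\le\varepsilon_0$, $R\ge R_0$, $L\Lambda\le M$, and $\mathcal T\le M^d$. Any encoding of MPDs from which $\langle N_1\rangle$ can be recovered to within $\varepsilon M$ throughout $\Theta$ requires at least $c\Lambda\mathcal T$ bits for some MPD. This remains true when each occupancy vector has a single energy, as in ref 5.

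The proof is in the Supporting Information. For fixed $L$ and $\varepsilon\le\varepsilon_0$, the hypotheses hold for all large $M$.

The bound applies to every representation, including splines, low-rank factorizations, and neural networks. Theorem 2 is thus optimal in both branches of eq 7, up to the number of bits per stored number. This is a worst-case statement proved with artificial MPDs, and a particular adsorbent may need less storage.

### 3.4 Comparison of methods and process-level error

Table 1 compares the methods. Yoon et al. suggested reweighting only the relevant entries at each condition. That approach still has a cost polynomial in $M$. For example, consider $M$ independent Langmuir sites with the $d+1$ site states equally likely. By Stirling's formula, no macrostate has probability above $O(M^{-d/2})$, so retaining even half of the probability requires $\Omega(M^{d/2})$ entries.

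**Table 1. Dependence on capacity at fixed $d$, $L$, and $\varepsilon$, including temperature dependence.**

| Method | Operations per query | Storage |
|---|---|---|
| Direct reweighting [5] | order $M^d$ | order $M^d$ numbers |
| Retaining the probable entries | $\Omega(M^{d/2})$ | order $M^d$ numbers |
| Cube table ($d=3$) | $O(\ln M)$ | $O(M^3)$ numbers |
| Adaptive table | $O(\ln M)$ | $O(M^{d/2})$ numbers |
| Any method | – | $\Omega(M^{d/2})$ bits |

The equilibrium error carries over to the process model by standard arguments. Write a spatially discretized cycle step as $\dot u=f(u,q^*(u))$, with $q^*=\langle N\rangle/M$. Suppose that, on a region containing both trajectories, the exact right side is $K_1$-Lipschitz in $u$ and $f$ is $K_2$-Lipschitz in $q^*$, in the maximum norm. By eq 10 and Grönwall's inequality, solutions with a common initial state differ after time $t$ by at most

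$$K_2(\varepsilon+\eta)\,\frac{e^{K_1t}-1}{K_1}.$$

Suppose further that the exact cycle map contracts by a factor $\alpha<1$. The discrepancy after any number of cycles is then at most $1/(1-\alpha)$ times the one-cycle bound. These hypotheses concern the column model and must be checked for each process.

Four limitations remain:

- The error is measured against the supplied MPD. Sampling, force field, and temperature extrapolation errors are unchanged, and rounding errors are not analyzed.
- The tabulated loadings may jump by up to $2\varepsilon M$ between cells, so $\varepsilon$ should lie well below the integrator tolerance.
- The storage constants, and the search constants of Theorem 2, are large. At $M\approx50$, either table may be much larger than the MPD. The gain established at that size is the per-evaluation count of Theorem 1.
- Operation counts do not establish a wall-clock advantage over IAST, which remains to be measured.

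## 4. CONCLUSIONS

In this study, we have shown that MPD-based equilibria can be evaluated without summing over macrostates and with a guaranteed error throughout an operating window. For ternary mixtures of current size, an evaluation accurate to $10^{-7}$ of the capacity takes fewer operations than the binary matrices of ref 5 have entries. For any fixed number of components, window, and tolerance, the query cost is logarithmic in the capacity. The required storage falls from $M^d$ to $M^{d/2}$, and this exponent is optimal.

Because the query cost does not depend on the number of stored macrostates, energy-resolved MPDs can replace first-order temperature extrapolation under the same bounds. Implementing the cube table in a PVSA optimizer is the natural next step.

## REFERENCES

1. Myers, A. L.; Prausnitz, J. M. *AIChE J.* **1965**, 11, 121.
2. Ferrenberg, A. M.; Swendsen, R. H. *Phys. Rev. Lett.* **1988**, 61, 2635.
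3. Witman, M.; Mahynski, N. A.; Smit, B. *J. Chem. Theory Comput.* **2018**, 14, 6149.
4. Chen, H.-C.; Lin, L.-C. Computing Mixture Adsorption in Porous Materials through Flat Histogram Monte Carlo Methods. *Langmuir* **2023**.
5. Yoon, S.; Tu, J.; Lin, L.-C.; Chung, Y. G. Integrating Macrostate Probability Distributions with Swing Adsorption Modeling for Binary/Ternary Gas Separation. arXiv, August 2025.
6. Modeling Complex Gas Mixture Breakthrough Curves Using IAST and an Advanced Finite Volume Scheme. AIChE Annual Meeting, 2024, paper 383v.
7. Pope, S. B. *Combust. Theory Model.* **1997**, 1, 41.
8. Greengard, L.; Strain, J. *SIAM J. Sci. Stat. Comput.* **1991**, 12, 79.
9. Liberty, E.; Andoni, A.; Kleiner, E. Nearly Optimal Attention Coresets. arXiv:2605.05602.
10. Cohen, O. I. Query-Oblivious Coresets for Softmax Attention. arXiv:2609.06327.
11. Chen, J. Y.; et al. Towards Tight Bounds for Streaming Attention. arXiv:2606.07205.
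12. Huang, Z.; Chen, G. Softmax Attention with Any Temperature in Fixed Dimension. arXiv:2611.06055.
13. Bronshtein, E. M. *Sib. Math. J.* **1976**, 17, 393.
14. Saha, S.; Guntuboyina, A. arXiv:1712.02009.
15. Arya, S.; da Fonseca, G. D.; Mount, D. M. Optimal Approximate Polytope Membership. arXiv:1612.01696.
16. Chen, L.; Mao, Y.; Zhang, G. Bounded Integer Programming via Min-Plus Convolution. arXiv:2611.24386, Appendix C.
17. Grötschel, M.; Lovász, L.; Schrijver, A. *Geometric Algorithms and Combinatorial Optimization*; Springer, 1988.
18. Rogers, C. A.; Shephard, G. C. *Arch. Math.* **1957**, 8, 220.
19. Carlier, G. Fenchel–Young Inequality with a Remainder and Applications to Convex Duality and Optimal Transport. *SIAM J. Optim.* **2023**.
20. Narcowich, F. J.; Ward, J. D. *J. Approx. Theory* **1991**, 64, 69.

## SUPPORTING INFORMATION

In Sections S1 and S2, the level index is omitted. Put $\varphi(\theta)=\psi(\theta)/t+|\theta|^2/2$, and let $\Delta_\varphi$ denote its second difference. Then $B(\theta)=\{h:\Delta_\varphi(\theta,h)\le1\}$. For a given $\theta$, define

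$$g(v)=\varphi(\theta+v)-\varphi(\theta)-\nabla\varphi(\theta)\cdot v\ge0,$$

so that $\Delta_\varphi(\theta,h)=g(h)+g(-h)$.

### S1. Proof of Lemma 2

(a) By eq 3, $|h|^2\le\Delta_\varphi\le A|h|_1+|h|^2$, which gives the first claim. Doubling $t$ reduces $\Delta_\varphi$ by a factor between 1 and 2. Together with convexity, this gives the second.

(b) Write $\theta'=\theta+\lambda v$ with $v\in B(\theta)$ and $\lambda<1$. For $h\in B(\theta)$, convexity gives

$$\Delta_\varphi(\theta',(1-\lambda)h)\le2\lambda g(v)+(1-\lambda)[g(h)+g(-h)]\le1+\lambda.$$

Hence $\|\cdot\|_{\theta'}\le\frac{1+\lambda}{1-\lambda}\|\cdot\|_\theta$. For $\lambda\le1/4$, the factor is at most $5/3$. Then $\|\theta-\theta'\|_{\theta'}\le5/12$, and exchanging the points gives a reverse factor of at most $17/7<3$.

(c) We use ellipsoidal rounding [17]. Maintain a centered ellipsoid containing $B$, starting with the unit ball, and work in coordinates in which it is the unit ball. Test the points $e_i/(2\sqrt D)$. If all lie in $B$, take them as the columns of $V$. Their symmetric convex hull $Q$ satisfies $Q\subset B\subset2DQ$, as required.

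Otherwise, let $\nu$ be the unit gradient of $\Delta_\varphi(\theta,\cdot)$ at a test point outside $B$. Convexity and symmetry give $|\nu\cdot h|\le1/(2\sqrt D)$ on $B$. Therefore

$$B\subset\{h:\ |h|^2+(\nu\cdot h)^2\le1+1/(4D)\}.$$

This ellipsoid has at most $2^{-1/2}e^{1/8}<0.81$ times the previous volume. By (a), $\operatorname{vol}B\ge cA^{-D}$. The procedure stops after $O(\ln2A)$ rounds, each costing $O(S)$ operations. ∎

### S2. Proof of Lemma 3

Let $\varphi^*$ be the Legendre transform of $\varphi$, and define

$$H(\theta,x)=\varphi(\theta)+\varphi^*(x)-\theta\cdot x,\qquad X(\theta)=\{x:H(\theta,x)\le1\}.$$

We bound the volume of a subset of $\{H\le1\}$ from below and above.

**Step 1: $\operatorname{vol}X(\theta)\operatorname{vol}B(\theta)\ge c$.** The translate $X_0=X(\theta)-\nabla\varphi(\theta)$ equals $\{g^*\le1\}$, and $g^*(0)=0$. Take $h$ with $\|h\|_\theta=1$, so that $g(h)+g(-h)=1$. For $x=\nabla g(h)$, we have $x\cdot h=g(h)+g^*(x)$.

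If $g^*(x)\le1$, then $x\in X_0$ and $x\cdot h\ge g(h)$. Otherwise $x/g^*(x)\in X_0$, and its product with $h$ is at least $1\ge g(h)$. Applying the same argument to $-h$ shows that

$$\max_{X_0}x\cdot h-\min_{X_0}x\cdot h\ge1.$$

Thus $X_0-X_0$ contains the polar body $B^\circ$.

The Rogers–Shephard inequality [18] states that $\operatorname{vol}(X_0-X_0)\le\binom{2D}{D}\operatorname{vol}X_0$ for a convex body $X_0$. The inclusion $Q\subset B\subset2DQ$ gives $\operatorname{vol}B\operatorname{vol}B^\circ\ge4^D/[D!\,(2D)^D]$. Combining these proves the step.

**Step 2: lower bound on the volume.** Put $U_j=\theta_j+B(\theta_j)/(160D)\subset[-1,2]^D$. If $U_l$ and $U_j$ shared a point, Lemma 2b would give $\|\cdot\|_{\theta_l}\le9\|\cdot\|_{\theta_j}$. It would follow that $\|\theta_j-\theta_l\|_{\theta_l}\le10/(160D)$, contrary to the hypothesis. The sets are therefore disjoint.

On $U_j$, Step 1 and Lemma 2b give $\operatorname{vol}X(\theta)\ge c/\operatorname{vol}B(\theta_j)$. Consequently,

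$$\Omega=\Big\{(\theta,x):\ \theta\in\bigcup_jU_j,\ H(\theta,x)\le1\Big\}\qquad\text{satisfies}\qquad\operatorname{vol}\Omega\ge cJ.$$

**Step 3: upper bound on the volume.** Testing the supremum defining $\varphi^*$ at $\theta\pm e_i$ gives $|x_i|\le5A$ on $\Omega$. The shear $(\theta,x)\mapsto(\theta,u)$, with $u=x+A\theta$, preserves volume and gives $|u_i|\le7A$.

For fixed $u$, let $\theta_u$ minimize the strongly convex function $\varphi(\theta)+A|\theta|^2/2-u\cdot\theta$. Then $\nabla\varphi(\theta_u)=u-A\theta_u$. Let $g_u\ge0$ be $\varphi$ minus its tangent plane at $\theta_u$. Using $\varphi^*(x)\ge\theta_u\cdot x-\varphi(\theta_u)$ gives

$$H(\theta,u-A\theta)\ge g_u(\theta)+A|\theta-\theta_u|^2,$$

a form of Carlier's inequality [19]. The fiber of $\Omega$ over $u$ therefore lies in the convex set

$$K_u=\{\theta:\ g_u(\theta)\le1,\ |\theta-\theta_u|\le A^{-1/2}\}.$$

Hence $\operatorname{vol}\Omega\le(14A)^D(2/\sqrt A)^D$, and $J\le CA^{D/2}$.

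**Step 4: thin cells.** Under the additional hypothesis, every $\theta\in\bigcup_jU_j$ has $\|e_i\|_\theta\ge\sigma/3$ for some $i$. For $h=9e_i/\sigma$, this implies $\Delta_\varphi(\theta,h)\ge3$. If both $\theta\pm h$ belonged to $K_u$, then

$$\Delta_\varphi(\theta,h)=g_u(\theta+h)+g_u(\theta-h)-2g_u(\theta)\le2.$$

Every point of the fiber is thus within $9/\sigma$ of an endpoint of an axis-parallel chord of $K_u$ through that point. Such points have total volume at most $D(18/\sigma)(2/\sqrt A)^{D-1}$. Integrating over $u$ gives $\operatorname{vol}\Omega\le CA^{(D+1)/2}/\sigma$, which proves eq 9. ∎

### S3. Proof of Theorem 3

**Step 1: a family of MPDs.** Let $c_0>0$ be a small constant depending on $d$, and define

$$\gamma=\min\Big\{1,\frac{2D\pi^2}{\Lambda}\Big\},\qquad G=\Big\lfloor c_0\sqrt{R/\gamma}\Big\rfloor,\qquad G_1=\Big\lfloor c_0\min\Big\{\sqrt{R/\gamma},\frac1{\varepsilon\gamma}\Big\}\Big\rfloor.$$

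Set $G_2=\dots=G_D=G$ and $J=G_1G^d$. Once $c_0$ is fixed, choose $R_0$ and $\varepsilon_0$ so that $G_1\ge2$. In either branch of eq 7,

$$c\,\mathcal T\le J\le c_0^D\mathcal T,\qquad G_1\le G\le c_0M,\qquad \gamma\varepsilon G_1\le c_0e^{1-\Lambda}. \tag{S1}$$

The middle bound uses $1/\gamma\le\Lambda$ and $L\Lambda\le M$.

For $i\le d$, let $b_i=\lfloor M/(dG_i)\rfloor\ge M/(2dG_i)$. Since $J\le c_0^DM^d$, we have $\prod_{i\le d}b_i\ge GM^d/[(2d)^dJ]\ge G$ for small $c_0$. We can therefore choose an injection $o$ from $\{0,\dots,G-1\}$ into $\prod_{i\le d}\{0,\dots,b_i-1\}$.

For each $k\in\prod_{i\le D}\{0,\dots,G_i-1\}$, create a macrostate with

$$N_{k,i}=b_ik_i+o_i(k_D)\quad(i\le d),\qquad x_{k,D}=Rk_D/G.$$

The occupancy vectors are distinct and have sum at most $M$.

Put $a_i=Lb_i$ for $i\le d$, $a_D=R/G$, and $y_{k,i}=x_{k,i}/a_i$. Any two of the points $y_k$ differ by a nonzero integer in some coordinate. Points with the same $k_D$ lie on a translate of $\mathbb Z^D$, and $y_{k+e_1}=y_k+e_1$.

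For $v\in[1,2]^J$, assign the weights $w_k=v_ke^{-\gamma|y_k|^2/2}$. The substitution $\theta_i=\gamma y_i/a_i$ maps $\prod_i[0,G_i]$ into $\Theta$, because $\gamma G_i/a_i\le2dc_0^2\le1$. It gives

$$\psi=\frac{\gamma|y|^2}{2}+\ln f_v(y),\qquad f_v(y)=\sum_kv_ke^{-\gamma|y-y_k|^2/2}.$$

If $v$ and $v'$ have the same encoding, their values of $\partial\psi/\partial\theta_1$ differ by at most $2\varepsilon R$. By eq S1,

$$\left|\frac{\partial}{\partial y_1}\ln\frac{f_v}{f_{v'}}\right|\le\frac{2\varepsilon R\gamma}{a_1}\le\zeta:=4dc_0e^{1-\Lambda}<1. \tag{S2}$$

**Step 2: the family has a large image.** Let $\Gamma_{jk}=e^{-\gamma|y_j-y_k|^2/2}$. Following the Fourier method of ref 20, for any real vector $q$,

$$q^{\mathsf T}\Gamma q=(2\pi\gamma)^{-D/2}\int_{\mathbb R^D}e^{-|\xi|^2/(2\gamma)}\Big|\sum_kq_ke^{\mathrm i\xi\cdot y_k}\Big|^2d\xi\ \ge\ (2\pi/\gamma)^{D/2}e^{-D\pi^2/(2\gamma)}|q|^2.$$

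The inequality follows by restricting the integral to $[-\pi,\pi]^D$, where the exponentials are orthogonal.

A shifted one-dimensional Gaussian sum is at most its maximum plus its integral. Summing over one coordinate at a time, with $k_D$ last, gives

$$f_v(y_j)\le2\big(1+\sqrt{2\pi/\gamma}\big)^D\le2^{D+1}(2\pi/\gamma)^{D/2}.$$

The map $v\mapsto(\ln f_v(y_j))_j=(\ln(\Gamma v)_j)_j$ is therefore injective. Its Jacobian determinant, and hence the volume of its image, is at least

$$\big[2^{-D-1}e^{-D\pi^2/(2\gamma)}\big]^J. \tag{S3}$$

**Step 3: each encoding covers a small volume.** Replace every coordinate with $j_1\ge1$ by the difference $\ln f_v(y_j)-\ln f_v(y_{j-e_1})$. This linear change preserves volume and affects at least $J/2$ coordinates.

Among MPDs with a common encoding, each difference varies by at most $\zeta$, by eq S2. Each remaining coordinate varies by at most $\ln2<1$. One encoding thus covers volume at most $\zeta^{J/2}$.

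Since $D\pi^2/(2\gamma)\le D\pi^2/2+\Lambda/4$, eq S3 shows that the logarithm of the number of encodings is at least

$$J\left[\frac\Lambda4+\frac12\ln\frac1{4dc_0}-\frac12-\frac{D\pi^2}2-(D+1)\ln2\right].$$

For sufficiently small $c_0$, this is at least $J\Lambda/4\ge c\Lambda\mathcal T$. ∎
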